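\documentclass[envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\rew}{\mathit{rew}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Prob}{\mathrm{Pr}}
\newcommand{\ExP}{\exists\mathsf{P}}
\newcommand{\AllP}{\forall\mathsf{P}}
\newcommand{\Until}{\mathbin{\mathsf{U}}}
\newcommand{\half}{\tfrac12}

\title{Undecidability of Quantiles in\\ Discounted Markov Decision Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A quantile query asks for the least reward bound that can be met with a given
probability. For Markov decision processes with nonnegative, undiscounted
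rewards, such queries are evaluated by keeping track of the remaining budget.
The corresponding problem for \emph{discounted} rewards has been studied for
more than thirty years, but no exact algorithm has been found.

We show that none exists. For every rational discount factor that is not of
the form $1/k$, it is undecidable whether some scheduler meets a given bound
with probability greater than $1/2$, and whether the optimal median equals a
given number. This holds even if the scheduler makes at most one binary
decision. For the discount factors $1/k$, checking a bound is
EXPTIME-complete, so the problem is classified for all rational discount
factors. We also show that the optimal probability of meeting a bound can
always be approximated to any precision, which answers a question of
Br\'azdil, Chen, Forejt, Novotn\'y and Simaitis.
\end{abstract}

\section{Introduction}

The discounted reward is the standard performance measure for Markov decision
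processes (MDPs) in operations research and in reinforcement learning. Its
expectation can be optimised in polynomial time, but says little about risk.
Consider, for example, a fund that earns $5\%$ interest per period and has to
pay random claims, whose distribution depends on the decisions of a manager.
An initial capital~$r$ lasts forever if and only if the sum of all claims,
discounted by the factor $20/21$, is at most~$r$. The least capital that can
be made to last with probability $0.99$ is a \emph{quantile}, or
\emph{value at risk}, of the discounted reward.

Quantile queries were introduced to probabilistic model checking by Ummels
and Baier~\cite{UB13}, for nonnegative rewards without discounting. In that
setting the remaining budget takes finitely many relevant values, and a
reward bound can be checked in exponential time. Haase and Kiefer~\cite{HK15}
proved this problem PSPACE-hard, and Piribauer and Baier~\cite{PB24} showed
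that with rewards of both signs it is at least as hard as the Positivity
problem for linear recurrence sequences.

For discounted rewards the question is older. The distribution of the
discounted reward was considered by Sobel~\cite{Sob82}, and optimality
equations for the probability of meeting a bound were studied by
White~\cite{Whi93} and by Wu and Lin~\cite{WL99}; see \cite{LZB22} for more
recent work on quantile objectives. These equations do not yield a decision
procedure, because the budget is divided by the discount factor in every step
and can take infinitely many values. The known algorithms are approximate.
Br\'azdil et al.~\cite{BCFNS13} approximate the quantile, and they ask for an
algorithm that computes, or just approximates, the optimal probability for a
given bound. Randour, Raskin and Sankur~\cite{RRS17} solve a gap version of
the problem, in which the bound may be perturbed. Recently, Bertrand et
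al.~\cite{BGRRV26} showed how to approximate the probability in Markov
chains. A related question, the \emph{target discounted-sum problem}, asks
whether some sequence over two given weights has exactly a given discounted
sum; its decidability is open~\cite{BHO15}.

\subsubsection*{Contributions.}

Our main result is a dichotomy. Fix a rational discount factor~$\lambda$, and
consider the problem of checking whether a reward bound satisfies a quantile
query. \emph{This problem is EXPTIME-complete if $1/\lambda$ is an integer,
and undecidable otherwise.} In particular, it is undecidable for every
rational $\lambda>1/2$.

First, we prove undecidability (Theorem~\ref{thm:undec}). It holds for every
probability threshold strictly between $0$ and~$1$, and for MDPs in which at
most one binary decision is ever made. For each type of quantile query, it is
also undecidable whether the quantile equals a given number. The proof rests
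on two observations. The difference between the distribution functions of two
discounted Markov chains can display the acceptance probabilities of a
probabilistic automaton, with one interval for each word. Moreover, if
$1/\lambda$ is not an integer, a random sequence of integer rewards moves the
budget into each of these intervals with positive probability. The layout of
the reduction, a random initial phase followed by one choice, follows
\cite{PB24}. Summing the positive part of an automaton's bias over all words
is an idea that Kiefer~\cite{Kie18} used for the total variation distance of
hidden Markov models.

For checking a bound, undecidability concerns the conditions ``greater than
$p$ for some scheduler'' and ``at least $p$ for all schedulers''. We do not
settle decidability for the conditions ``at least $p$ for some scheduler''
and ``greater than $p$ for all schedulers'', but we show that they admit no
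primitive recursive algorithm (Theorem~\ref{thm:ack}).

Second, we show that the maximal and the minimal probability of meeting a
bound can be approximated to any precision, without perturbing the bound
(Theorem~\ref{thm:approx}). Together with the first result, this answers both
parts of the question in~\cite{BCFNS13}.

Finally, we prove EXPTIME-completeness for the case that $1/\lambda$ is an
integer (Theorem~\ref{thm:dichotomy}).

\subsubsection*{Outline.}

Section~\ref{sec:prelim} fixes notation, and Sect.~\ref{sec:queries} defines
discounted quantile queries. Undecidability is proved in
Sect.~\ref{sec:undec}. Section~\ref{sec:approx} presents the approximation
algorithm, and Sect.~\ref{sec:unit} treats the decidable discount factors.
Open problems are listed in Sect.~\ref{sec:concl}.

\section{Preliminaries}
\label{sec:prelim}

An MDP $\calM$ consists of a finite set $S$ of states, a finite nonempty set
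of enabled actions for each state, a reward function $\rew\colon S\to\bbQ$,
and a rational probability distribution $\delta(s,\alpha,\cdot)$ on~$S$ for
each state~$s$ and enabled action~$\alpha$. We call $t$ an
\emph{$\alpha$-successor} of~$s$ if $\delta(s,\alpha,t)>0$. A Markov chain is
an MDP with one enabled action per state. All numbers are written in binary.
A \emph{scheduler}~$\sigma$ maps each nonempty finite sequence of states to
an action enabled in its last state. Together with an initial state~$s$, it
induces a probability measure $\Prob_s^\sigma$ on $S^\omega$. Extremal
reachability probabilities in a finite MDP are attained and can be computed
in polynomial time~\cite{BK08}.

Throughout, $\lambda\in{]0,1[}$ is a fixed rational \emph{discount factor}.
It is a \emph{unit fraction} if $1/\lambda\in\bbN$. The \emph{discounted
reward} of a path is
\[
D(s_0s_1\ldots)=\sum_{i\geq0}\lambda^i\,\rew(s_i).
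\]
Replacing $\rew$ by $a\cdot\rew+b$ replaces $D$ by $aD+b/(1-\lambda)$. Hence
negative and fractional rewards are only a convenience: after adjusting the
reward bound, all our lower bounds hold for rewards in~$\bbN$.

Given a bound~$r$, the \emph{budgets} along a path are defined by $x_0=r$ and
$x_{n+1}=(x_n-\rew(s_n))/\lambda$. By induction,
\begin{equation}\label{eq:budget}
D(s_0s_1\ldots)-r=\lambda^n\bigl(D(s_ns_{n+1}\ldots)-x_n\bigr)
\qquad\text{for all $n\in\bbN$.}
\end{equation}

We shall use probabilistic automata that may also make choices. An
\emph{automaton}~$\calA$ over $\Sigma=\{1,\ldots,m\}$ has a finite set $Q$ of
states, an initial state~$q_0$, and a finite nonempty set of \emph{options}
for each state. An option~$o$ consists of a rational distribution $o_a$
on~$Q$ for each $a\in\Sigma$ and a rational acceptance probability
$o_\$\in[0,1]$. We put
\[
f_o(\varepsilon)=o_\$,\qquad
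f_o(aw)=\sum_{q\in Q}o_a(q)\,f_q(w),\qquad
f_q(w)=\max_{o\text{ option of }q}f_o(w),
\]
and $f_\calA=f_{q_0}$. Thus $f_\calA(w)$ is the largest probability of
accepting~$w$ when $w$ is known in advance. A convex combination of options
is again an option, and $f_o(w)$ depends linearly on~$o$. An automaton with
one option per state is a \emph{probabilistic automaton}. A state is
\emph{neutral} if its only option stays in that state on every letter and
accepts with probability~$\half$. We write $\calN$ for the automaton that
consists of one neutral state.

\begin{proposition}[\cite{Paz71}, see also \cite{GO10}]\label{prop:paz}
It is $\Sigma^0_1$-complete to decide whether, for a given probabilistic
automaton~$\calB$, there is a word $w$ with $f_\calB(w)>\half$.
\end{proposition}

\section{Discounted quantile queries}
\label{sec:queries}

We adapt the definitions of~\cite{UB13}. A \emph{quantile query} has the form
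\[
\varphi=\ExP_{\rhd p}(D\leq{?})\qquad\text{or}\qquad
\varphi=\AllP_{\rhd p}(D\leq{?}),
\]
where $p\in[0,1]$ is rational and ${\rhd}\in\{\geq,>\}$. It is called
\emph{existential} or \emph{universal}, respectively. The formula
$\varphi[r]$ results from substituting $r\in\bbR$ for the question mark. It
holds in~$s$, written $s\models\varphi[r]$, if
$\Prob_s^\sigma(D\leq r)\rhd p$ for some scheduler or for all schedulers,
respectively. The \emph{value} of~$s$ is
\[
\val_\varphi(s)=\inf\{r\in\bbR: s\models\varphi[r]\}.
\]
Formulas with upper bounds on the probability are negations of the ones
above and need no separate treatment. Randomised schedulers are mixtures of
deterministic ones, so allowing them would not change the truth of any
formula.

The \emph{model-checking problem} for~$\lambda$ is to decide, given $\calM$,
$s$, $\varphi$ and $r\in\bbQ$, whether $s\models\varphi[r]$.

For $0<p<1$, the value is easy to approximate: ignoring all rewards after
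step~$n$ changes $D$, and hence the value, by at most
$\lambda^n\max_s|\rew(s)|/(1-\lambda)$. This argument does not tell whether
the value equals a given number. Nor does it approximate the probability of
$D\leq r$, which can be discontinuous in~$r$.

\section{Undecidability of quantitative queries}
\label{sec:undec}

Let $\calA$ be an automaton over $\Sigma=\{1,\ldots,m\}$, and let $H=3m+1$.
Choose the least $k\geq2$ with $\lambda^k\leq1/H$, and write
\[
\theta=\lambda^k=v/u
\]
with coprime positive integers $u$ and~$v$. Note that $v\geq2$ if and only if
$\lambda$ is not a unit fraction. Since $\lambda$ is fixed, $u$ is bounded by
a polynomial in~$m$.

In this section, we describe MDPs by listing \emph{edges} for each state and
action. An edge has a probability, a reward~$d$ and a target. It abbreviates
a path of length~$k$ through $k-1$ fresh states, the first of which has
reward $d/\lambda$. All other states have reward~$0$. Hence a scheduler sees
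which edges have been taken, and a path along edges with rewards
$d_0,d_1,\ldots$ has $D=\sum_i\theta^id_i$. We write $\bot$ for an absorbing
state with reward~$0$, and $-\calM$ for the MDP $\calM$ with all rewards
negated.

\subsection{From words to intervals}

We assign a nonempty half-open interval to each word by
\[
I_\varepsilon=[-1/u,\,1/u[\,,\qquad I_{aw}=3a+\theta\cdot I_w .
\]

\begin{lemma}\label{lem:disjoint}
The intervals $I_w$ are pairwise disjoint and contained in $[-H,H]$.
\end{lemma}

\begin{proof}
We have $I_\varepsilon\subseteq[-1,1]$. If $I_w\subseteq[-H,H]$, then
$I_{aw}\subseteq[3a-1,3a+1]\subseteq[-H,H]$ because $\theta H\leq1$. This
proves the inclusion. It also shows that the intervals of two distinct words
are disjoint if one word is empty or if their first letters differ.
Prepending a common letter applies the same injective map to both intervals,
which gives the general case.
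\qed
\end{proof}

The MDP $\calG_\calA$ runs $\calA$ on a random word. Its states are those
of~$\calA$ and~$\bot$, and the actions enabled in~$q$ are the options of~$q$.
Option~$o$ has the following edges:
\begin{itemize}
\item for each $a\in\Sigma$ and $q'\in Q$, an edge to~$q'$ with reward $3a$
and probability $o_a(q')/(m+1)$;
\item an \emph{accepting} edge to~$\bot$ with reward $-1/u$ and probability
$o_\$/(m+1)$;
\item a \emph{rejecting} edge to~$\bot$ with reward $1/u$ and probability
$(1-o_\$)/(m+1)$.
\end{itemize}
Let $F(x)$ be the probability of $D\leq x$ in the Markov chain $\calG_\calN$,
where $\calN$ is taken over the same alphabet.

\begin{lemma}\label{lem:gadget}
For all $x\in\bbR$, we have in $\calG_\calA$ that
\[
\max_\sigma\Prob_{q_0}^\sigma(D\leq x)=F(x)+
\begin{cases}
(m+1)^{-|w|-1}\bigl(f_\calA(w)-\half\bigr)&\text{if $x\in I_w$,}\\
0&\text{if $x$ lies in no $I_w$.}
\end{cases}
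\]
\end{lemma}

\begin{proof}
Let $W$ be the word read before reaching~$\bot$. Whichever option is chosen,
each letter has probability $1/(m+1)$, and so does stopping. Hence, under
every scheduler, $W$ is almost surely finite and equals~$w$ with probability
$(m+1)^{-|w|-1}$. If $W=w$, then $D$ is the left endpoint of~$I_w$ if the
last edge is accepting, and the right endpoint otherwise.

If $x\notin I_w$, then either both endpoints are at most~$x$ or neither is.
So the paths with $W=w$ contribute the same amount to
$\Prob_{q_0}^\sigma(D\leq x)$ as to~$F(x)$. If $x\in I_w$, then a path with
$W=w$ satisfies $D\leq x$ if and only if it accepts. By
Lemma~\ref{lem:disjoint}, there is at most one such word~$w$, and if it
exists then
\[
\Prob_{q_0}^\sigma(D\leq x)-F(x)=
(m+1)^{-|w|-1}\bigl(\Prob_{q_0}^\sigma(\text{accept}\mid W=w)-\half\bigr).
\]
Conditioned on $W=w$, an option~$o$ chosen before the letter~$a$ leads
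to~$q'$ with probability $o_a(q')$, and an option~$o$ chosen at the end
accepts with probability~$o_\$$. By induction on~$|w|$, the maximum of the
conditional probability is $f_\calA(w)$.
\qed
\end{proof}

For a probabilistic automaton~$\calB$, the MDP $\calG_\calB$ is a Markov
chain. Comparing it with $\calG_\calN$ and using Proposition~\ref{prop:paz},
we see that stochastic dominance is undecidable. This holds for unit
fractions too.

\begin{corollary}
For every rational $\lambda\in{]0,1[}$, it is undecidable whether two given
states $s$ and~$t$ of a Markov chain satisfy
$\Prob_s(D\leq x)\leq\Prob_t(D\leq x)$ for all $x\in\bbR$.
\end{corollary}

\subsection{Reaching every interval}

For the rest of Sect.~\ref{sec:undec}, assume that $\lambda$ is not a unit
fraction. We now replace the quantification over~$x$ by a random experiment.
For a sequence $d_1\ldots d_n$ of integers, let
\[
x(d_1\ldots d_n)=-\sum_{i=1}^n\theta^{\,i-n-1}d_i .
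\]
This is the budget that remains of the bound~$0$ after edges with rewards
$d_1,\ldots,d_n$. It satisfies $x(\varepsilon)=0$ and
$x(d_1\ldots d_n)=(x(d_1\ldots d_{n-1})-d_n)/\theta$. The proof of the next
lemma is a variant of the algorithm that expands a number in a rational
base~\cite{AFS08}.

\begin{lemma}\label{lem:dense}
For every word~$w$, there are $n\geq1$ and
$d_1,\ldots,d_n\in\{-u,\ldots,u\}$ such that $x(d_1\ldots d_n)\in I_w$.
\end{lemma}

\begin{proof}
Let $Z_n=\{uj/v^n:j\in\bbZ\}\cap[-u/2,u/2]$. We show by induction on~$n$ that
each $z\in Z_n$ has the form $x(d_1\ldots d_n)$ with integers $|d_i|\leq u$.
This holds for $Z_0=\{0\}$. Let $n\geq1$ and $z=uj/v^n\in Z_n$, so that
$\theta z=j/v^{n-1}$. Since $u$ and $v$ are coprime, there is an integer~$d$
such that $u$ divides $j+dv^{n-1}$. After changing $d$ by a multiple of~$u$,
the number $z'=\theta z+d$ lies in $[-u/2,u/2]$, and hence in $Z_{n-1}$. We
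have $|d|\leq|z'|+\theta|z|\leq u$ and $z=(z'-d)/\theta$. So we can
append~$d$ to a sequence for~$z'$.

As $v\geq2$, we have $u/2\geq u/v\geq H$, and the spacing of~$Z_n$ tends
to~$0$. Since $I_w\subseteq[-H,H]$ has positive length, it meets $Z_n$ for
all large~$n$.
\qed
\end{proof}

The MDP $\calM_\calA$ consists of $\calG_\calA$, the chain $-\calG_\calN$,
and three more states $s_0$, $t_+$ and~$t_-$, with one action each.
\begin{itemize}
\item From $s_0$ there are edges to $t_+$ and to~$t_-$, each with
probability~$\half$ and reward~$0$.
\item From $t_+$ there are, for each $d\in\{-u,\ldots,u\}$, two edges with
reward~$d$ and probability $1/(4u+2)$. One returns to~$t_+$, and the other
leads to the initial state of~$\calG_\calA$.
\item The state $t_-$ is defined like $t_+$, with $-\calG_\calN$ in place
of~$\calG_\calA$.
\end{itemize}
We have no closed form for the probability of $D\leq0$ from~$t_+$, even for
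$\calA=\calN$. The mirrored branch through~$t_-$ serves to cancel this
number. Let $\Phi(r)$ be the probability of $D\leq r$ from~$s_0$ in the
Markov chain~$\calM_\calN$.

\begin{lemma}\label{lem:main}
The MDP $\calM_\calA$ can be constructed in polynomial time, and the
following statements hold.
\begin{enumerate}
\item $\Prob_{s_0}^\sigma(D=0)=0$ for all schedulers~$\sigma$.
\item $\Phi$ is the distribution function of a distribution that is symmetric
about~$0$, and $\Phi(-r)<\Phi(0)=\half<\Phi(r)$ for all $r>0$.
\item For each $r\in\bbR$, there are weights $\mu_r(w)\geq0$ with sum at
most~$1$ such that
\[
\max_\sigma\Prob_{s_0}^\sigma(D\leq r)=
\Phi(r)+\sum_{w\in\Sigma^*}\mu_r(w)\bigl(f_\calA(w)-\half\bigr).
\]
Moreover, $\mu_0(w)>0$ for all words~$w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The time bound holds because $u$ is polynomial in~$m$.

1. Almost surely, a path reaches~$\bot$ along edges with integer rewards
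$z_0,\ldots,z_{N-1}$, followed by one edge with reward $\pm1/u$. If $D=0$,
then $\pm1/u=-\sum_{i<N}(u/v)^{N-i}z_i$, so $v^N/u$ is an integer. This is
impossible because $u\geq2$ is coprime to~$v$.

2. The rewards at $t_+$ and $t_-$ are distributed symmetrically. So
in~$\calM_\calN$, the law of~$D$ from~$t_-$ is the law of~$-D$ from~$t_+$,
and the law of~$D$ from~$s_0$ is symmetric. By the first statement,
$\Phi(0)=\half$. For $r>0$, the event $|D|<r$ has positive probability, since
it contains all paths that begin with sufficiently many edges of reward~$0$.
By symmetry and the first statement, both $-r<D<0$ and $0<D<r$ have positive
probability.

3. Given that the path enters~$t_+$, it reaches $\calG_\calA$ after the
rewards $d_1\ldots d_n$, where $n\geq1$, with probability $(4u+2)^{-n}$. In
that case $D=\sum_{i=1}^n\theta^id_i+\theta^{n+1}D'$, where $D'$ is the
discounted reward of the remaining path. So $D\leq r$ if and only if
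\begin{equation}\label{eq:rest}
D'\leq\theta^{-n-1}r+x(d_1\ldots d_n).
\end{equation}
A scheduler knows $d_1\ldots d_n$ and can maximise the probability
of~\eqref{eq:rest} separately for each such sequence. The branch
through~$t_-$ is the same as in~$\calM_\calN$. Hence Lemma~\ref{lem:gadget}
gives the claimed identity with
\[
\mu_r(w)=\half\,(m+1)^{-|w|-1}\sum(4u+2)^{-n},
\]
where the sum ranges over all $d_1\ldots d_n$ for which the right-hand side
of~\eqref{eq:rest} lies in~$I_w$. For $r=0$, this sum is nonempty by
Lemma~\ref{lem:dense}.
\qed
\end{proof}

\subsection{Existential and universal queries}

We say that an MDP has a \emph{single decision} if one state has two enabled
actions, this state lies on no cycle, and all other states have one enabled
action.

\begin{theorem}\label{thm:undec}
Let $\lambda,p\in{]0,1[}$ be rational, where $\lambda$ is not a unit
fraction.
\begin{enumerate}
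\item Deciding $s\models\ExP_{>p}(D\leq0)$ is $\Sigma^0_1$-complete, and
deciding $s\models\AllP_{\geq p}(D\leq0)$ is $\Pi^0_1$-complete.
\item For each of the four quantile queries $\varphi$ with threshold~$p$, it
is undecidable whether $\val_\varphi(s)=0$.
\end{enumerate}
Both statements hold already for MDPs with a single decision.
\end{theorem}

\begin{proof}
Membership in $\Sigma^0_1$ and $\Pi^0_1$ follows from
Theorem~\ref{thm:approx} below. For hardness, first let $p=\half$. Given a
probabilistic automaton~$\calB$, form $\calA$ by adding a neutral state and a
new initial state. The latter has two options, namely that of the initial
state of~$\calB$ and that of the neutral state. Then
$f_\calA=\max\{f_\calB,\half\}$, and $\calM_\calA$ has a single decision. We
use $\calM_\calA$ for existential queries and $-\calM_\calA$ for universal
ones. In the following, $D$ always refers to the rewards of~$\calM_\calA$.

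Assume that $f_\calB(w)\leq\half$ for all~$w$. By Lemma~\ref{lem:main}, we
have $\max_\sigma\Prob_{s_0}^\sigma(D\leq r)=\Phi(r)$ for all~$r$. By
symmetry, also
\[
\inf_\sigma\Prob_{s_0}^\sigma(-D\leq r)
=1-\sup_\sigma\Prob_{s_0}^\sigma(D<-r)
=1-\sup_{t<-r}\Phi(t)=\Phi(r).
\]
Since $\Phi(r)-\half$ has the same sign as~$r$, all four queries have
value~$0$. Moreover, the existential formula in the first statement is false,
and the universal one is true.

Now assume that $f_\calB(w)>\half$ for some~$w$. For $r=0$, all terms of the
sum in Lemma~\ref{lem:main} are nonnegative, and one is positive. So
$\Prob_{s_0}^\sigma(D\leq0)>\half$ for some~$\sigma$. As $D=0$ has
probability~$0$, there is $t>0$ with $\Prob_{s_0}^\sigma(D<-t)>\half$, and
thus $\Prob_{s_0}^\sigma(-D\leq t)<\half$. Hence both existential queries
have value at most~$-t$, and both universal queries have value at least~$t$.
Moreover, the existential formula in the first statement is true, and the
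universal one is false. By Proposition~\ref{prop:paz}, this proves the
theorem for $p=\half$.

For general~$p$, let $\kappa=\min\{p,1-p\}$. To either MDP, add a new initial
state with three edges: one to~$s_0$ with probability~$\kappa$ and
reward~$0$, one to~$\bot$ with probability $p-\kappa/2$ and reward~$-1$, and
one to~$\bot$ with probability $1-p-\kappa/2$ and reward~$1$. Let $|r|<1$. If
a scheduler meets the bound $r/\theta$ from~$s_0$ with probability~$q$, then
it meets the bound~$r$ from the new state with probability
$p+\kappa(q-\half)$. So the distinction between the two cases carries over.
\qed
\end{proof}

In particular, no algorithm can output quantiles in a representation that
allows a test for equality with~$0$. The proof also shows that it is
undecidable whether a given memoryless scheduler, here the one that takes the
neutral option, maximises the probability of meeting a bound. Finally, all
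our MDPs reach~$\bot$ almost surely. So the theorem applies equally to the
reward-bounded until properties of~\cite{UB13}, once rewards are discounted.

\subsection{A lower bound for the remaining formulas}

The first statement of Theorem~\ref{thm:undec} does not cover the quantifiers
$\ExP_{\geq p}$ and $\AllP_{>p}$. For these, we apply Lemma~\ref{lem:main} to
an automaton with $f_\calA\leq\half$.

A \emph{reset counter system} has finitely many control states, counters
over~$\bbN$, and transitions between control states. Each transition
increments, decrements or resets one counter, and a decrement requires the
counter to be positive. Schnoebelen~\cite{Sch10} proved that there is no
primitive recursive algorithm for deciding whether a control state
$q_{\mathrm{out}}$ is reachable from a control state $q_{\mathrm{in}}$ with
all counters initially~$0$. We detect illegal decrements by testing for the
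value~$-1$, an idea used for polynomial automata in~\cite{BDSW17}, and we
turn matrices into probabilities in the manner of Turakainen~\cite{Tur69}.

\begin{theorem}\label{thm:ack}
Let $\lambda,p\in{]0,1[}$ be rational, where $\lambda$ is not a unit
fraction. Then neither $s\models\ExP_{\geq p}(D\leq0)$ nor
$s\models\AllP_{>p}(D\leq0)$ can be decided in primitive recursive time.
\end{theorem}

\begin{proof}
As above, it suffices to treat $p=\half$. Let $\Sigma$ be the set of
transitions of a reset counter system. For a word~$w$ and a counter~$i$, let
$z_i(w)\in\bbZ$ be the value of the counter after executing $w$ \emph{from
right to left}, starting from~$0$, ignoring control states and allowing
negative values. Call $w$ \emph{valid} if its reversal is a path from
$q_{\mathrm{in}}$ to~$q_{\mathrm{out}}$ and $z_i(w')\neq-1$ for all
counters~$i$ and all suffixes~$w'$ of~$w$. Then $q_{\mathrm{out}}$ is
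reachable if and only if a valid word exists.

The automaton $\calA$ has a neutral state and six states for each
counter~$i$, which are defined as follows. Let
$(e_0(w),e_1(w),e_2(w))=(1,z_i(w),z_i(w)^2)$. For each letter~$a$, there is
an integer matrix $M_a$ with $e_j(aw)=\sum_lM_a[j,l]\,e_l(w)$ and
$\sum_l|M_a[j,l]|\leq4$ for all~$j$. The six states are the pairs $(j,b)$
with $j\in\{0,1,2\}$ and $b\in\{-1,1\}$, and each has one option. On the
letter~$a$, this option moves to $(l,\,b\cdot\mathrm{sgn}\,M_a[j,l])$ with
probability $|M_a[j,l]|/4$, and to the neutral state with the remaining
probability. It accepts with probability $(1+b\,e_j(\varepsilon))/2$. By
induction on~$|w|$,
\[
f_{(j,b)}(w)=\half+\half\,b\,4^{-|w|}e_j(w).
\]
Let $o^i$ be the convex combination of the options of $(0,-1)$, $(1,-1)$ and
$(2,-1)$ with weights $\frac14$, $\frac12$ and~$\frac14$. Then
\[
f_{o^i}(w)=\half-\tfrac18\,4^{-|w|}\bigl(1+z_i(w)\bigr)^2 .
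\]

The remaining states of~$\calA$ are the control states, and
$q_{\mathrm{out}}$ is initial. A control state~$q$ has all options~$o^i$ and
one default option. On a letter that is a transition from some $q'$ to~$q$,
the default option moves to~$q'$; on any other letter, it moves to the
neutral state. It accepts with probability~$0$ if $q=q_{\mathrm{in}}$, and
with probability~$\half$ otherwise.

By induction on the word, $f_q\leq\half$ for all control states~$q$. If the
reversal of~$w$ is not a path from $q_{\mathrm{in}}$ to~$q_{\mathrm{out}}$,
then the default options achieve~$\half$. Otherwise they achieve~$0$, and
$f_\calA(w)$ is the maximum of $f_{o^i}(w')$ over all counters~$i$ and
suffixes~$w'$. Hence $f_\calA(w)<\half$ if and only if $w$ is valid. By
Lemma~\ref{lem:main}, the formula $\ExP_{\geq1/2}(D\leq0)$ holds in~$s_0$ if
and only if there is no valid word. Since $D=0$ has probability~$0$, this is
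the case if and only if $\AllP_{>1/2}(D\leq0)$ fails in the state~$s_0$
of~$-\calM_\calA$.
\qed
\end{proof}

\section{Approximating extremal probabilities}
\label{sec:approx}

In this section, $\lambda$ is an arbitrary rational discount factor, and we
write $\lambda=v/u$ in lowest terms. Fix an MDP $\calM$, an initial
state~$s_0$ and a bound $r\in\bbQ$. Our plan is to show that budgets with
large denominators rarely matter.

Let $g\colon S\to\bbR$ be the unique solution of the equations
\[
g(s)=\rew(s)+\lambda\min_\alpha\max\{g(t):\delta(s,\alpha,t)>0\},
\]
where $\alpha$ ranges over the actions enabled in~$s$. These are the
optimality equations of a discounted game~\cite{ZP96}. The solution also
solves the linear system obtained by fixing a suitable action and successor
for each state. Hence it is rational, has polynomial size, and can be found
in exponential time. A scheduler that always picks a minimising action
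ensures $D\leq g(s)$ on all paths from~$s$; we call it \emph{cautious}.

The \emph{deficit} of a path after $n$ steps is $y_n=g(s_n)-x_n$, where $x_n$
is the budget. With $c(s,t)=\rew(s)+\lambda g(t)-g(s)$, we have
\begin{equation}\label{eq:deficit}
y_{n+1}=\bigl(y_n+c(s_n,s_{n+1})\bigr)/\lambda .
\end{equation}
By the definition of~$g$, for every action $\alpha$ enabled in~$s$ there is
an $\alpha$-successor~$t$ with $c(s,t)\geq0$. After multiplying the rewards
and~$r$ by a common positive integer of polynomial size, we may assume that
$y_0$ and all numbers $c(s,t)$ are integers.

Let $B$ be the least positive integer with
$B\geq(\max_s\rew(s)-\min_s\rew(s))/(1-\lambda)$. A \emph{configuration} is
a pair $(s,y)$ of a state and a deficit, and it is \emph{live} if
$0\leq y\leq B$. By~\eqref{eq:deficit}, the configurations reachable from
$(s_0,y_0)$ form a countable MDP with the same schedulers as~$\calM$.

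\begin{lemma}\label{lem:reach}
We have
\begin{align*}
\sup_\sigma\Prob_{s_0}^\sigma(D<r)
 &=\sup_\sigma\Prob_{s_0}^\sigma(\mathit{live}\Until y<0),\\
\sup_\sigma\Prob_{s_0}^\sigma(D\leq r)
 &=1-\inf_\sigma\Prob_{s_0}^\sigma(\mathit{live}\Until y>B).
\end{align*}
In both equations, if the extremum on the right is attained, then so is the
one on the left.
\end{lemma}

\begin{proof}
Equation~\eqref{eq:budget} yields three facts. If $y_n>B$, then $D>r$ on all
continuations. If $y_n<0$, then switching to a cautious scheduler ensures
$D<r$. Finally, $\lambda^ny_n$ converges to $D-r$, so a path that stays live
forever has $D=r$.

Consequently, every path with $D<r$ satisfies $\mathit{live}\Until y<0$, and
every path with $D\leq r$ violates $\mathit{live}\Until y>B$. This proves
``$\leq$'' in both equations. Conversely, modify a given scheduler so that it
becomes cautious as soon as $y<0$. This does not change the probabilities on
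the right, and under the modified scheduler both implications become
equivalences.
\qed
\end{proof}

The \emph{level} of a configuration $(s,y)$ is the least $\ell\in\bbN$ with
$v^\ell y\in\bbZ$. It is~$0$ initially and, by~\eqref{eq:deficit}, grows by
at most~$1$ per step. Choose $C,L\in\bbN$ with $\lambda^{-C}\geq v$ and
$\lambda^{-L}>B$. Let $\rho=p_{\min}^{L+1}$, where $p_{\min}$ is the least
positive transition probability, and define
\[
\ell_0=1,\qquad\ell_{j+1}=(C+1)\ell_j+L+2 .
\]
Let $E_j$ be the event that the path reaches a live configuration of
level~$\ell_j$ and that all earlier configurations are live.

\begin{lemma}\label{lem:escape}
$\Prob_{s_0}^\sigma(E_j)\leq(1-\rho)^j$ for all schedulers~$\sigma$ and all
$j\in\bbN$.
\end{lemma}

\begin{proof}
Consider a live configuration of level $\ell\geq1$. We claim that, under
every scheduler, a configuration that is not live is reached within
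$C\ell+L+1$ steps with probability at least~$\rho$.

Call a step from $(s,y)$ with action~$\alpha$ \emph{idle} if $y<1$ and
$c(s,t)=0$ for all $\alpha$-successors~$t$. An idle step divides the deficit
by~$\lambda$, whatever the successor. At the start, the deficit is not an
integer, so it is at least $v^{-\ell}$. Hence at most $C\ell$ idle steps
precede the first step that is not idle. Condition on the history up to that
step, and let $(s,y)$ be the current configuration; note that $y>0$.

If $y\geq1$, then with probability at least $p_{\min}^L$ each of the next $L$
steps has $c\geq0$, and then the deficit exceeds~$B$. If $y<1$, then the
chosen action has a successor~$t$ with $c(s,t)\neq0$, which is taken with
probability at least~$p_{\min}$. Since $c(s,t)$ is an integer, the new
deficit is then either negative or at least~$1$, and in the latter case the
previous argument applies. This proves the claim.

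A path in $E_{j+1}$ visits level~$\ell_j$ before level~$\ell_{j+1}$, so
$E_{j+1}\subseteq E_j$. After its first visit to level~$\ell_j$, it has to
stay live for at least $\ell_{j+1}-\ell_j>C\ell_j+L+1$ steps. By the claim,
$\Prob_{s_0}^\sigma(E_{j+1})\leq(1-\rho)\Prob_{s_0}^\sigma(E_j)$.
\qed
\end{proof}

Let $\calM_j$ be the finite MDP whose states are the live configurations of
level less than~$\ell_j$, together with three absorbing states. These stand
for the configurations with $y<0$, those with $y>B$, and the live
configurations of level at least~$\ell_j$.

\begin{theorem}\label{thm:approx}
Given an MDP, a state $s_0$, a rational discount factor, a bound $r\in\bbQ$
and a rational $\epsilon>0$, one can compute
$\sup_\sigma\Prob_{s_0}^\sigma(D\leq r)$ and
$\inf_\sigma\Prob_{s_0}^\sigma(D\leq r)$ up to an additive error
of~$\epsilon$. The same holds for the event $D<r$.
\end{theorem}

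\begin{proof}
Choose $j$ with $(1-\rho)^j\leq\epsilon$. Under any scheduler, the
probabilities of the two until properties in Lemma~\ref{lem:reach} differ by
at most $\Prob_{s_0}^\sigma(E_j)$ from the probabilities of reaching the
corresponding absorbing states of~$\calM_j$. By Lemma~\ref{lem:escape}, the
extremal reachability probabilities in~$\calM_j$ therefore give both suprema
up to~$\epsilon$. The infima are obtained from the suprema for $-\calM$
and~$-r$ by passing to complementary events.
\qed
\end{proof}

\section{Checking queries for unit fractions}
\label{sec:unit}

If $\lambda$ is a unit fraction, then every configuration has level~$0$, and
the algorithm of the previous section is exact.

\begin{lemma}\label{lem:upper}
If $\lambda$ is a unit fraction, then the model-checking problem
for~$\lambda$ is in EXPTIME.
\end{lemma}

\begin{proof}
The MDP $\calM_0$ has $|S|(B+1)+3$ states, which is at most exponential in
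the input size, and its third absorbing state is unreachable. By
Lemma~\ref{lem:reach}, applied to $\calM$ and to~$-\calM$, the maximal and
the minimal probability of $D\leq r$ are attained and can be computed exactly
in exponential time. It remains to compare one of them with the threshold.
\qed
\end{proof}

For the lower bound, we give the scheduler an incentive to spend its budget
exactly. Haase and Kiefer~\cite{HK15} do this in acyclic undiscounted MDPs by
offering a chance to win that is proportional to the reward. With
discounting, a similar device works on infinite paths, for every~$\lambda$.

\begin{lemma}\label{lem:exact}
Given an MDP $\calM$ with nonnegative rewards, a state~$s$ and a rational
$r\geq0$, one can compute in polynomial time an MDP $\calM'$ and a
threshold~$p$ such that $s\models\ExP_{\geq p}(D\leq r)$ in~$\calM'$ if and
only if $\Prob_s^\sigma(D=r)=1$ in~$\calM$ for some scheduler~$\sigma$.
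\end{lemma}

\begin{proof}
Let $R$ be the maximum of $1$, $r$ and all rewards, and put
\[
\kappa=\frac{1-\lambda}{2R},\qquad h=\frac{2}{\lambda\kappa},\qquad
p=\half+\kappa r .
\]
In a state~$t$, the MDP $\calM'$ proceeds like~$\calM$ with
probability~$\lambda$ and \emph{stops} otherwise. When it stops, it moves to
an absorbing state $\mathit{good}$ with probability $\half+\rew(t)/(2R)$, and
to an absorbing state $\mathit{bad}$ otherwise. These two states have rewards
$0$ and $R+(1-\lambda)h$, respectively.

The two MDPs have the same schedulers. A path of~$\calM'$ can be generated by
drawing a path $\pi=s_0s_1\ldots$ of~$\calM$ and, independently, the
index~$n$ at which to stop, which has probability $(1-\lambda)\lambda^n$. Let
$P(\pi)$ be the probability, given~$\pi$, that the bound~$r$ is met
in~$\calM'$. It suffices to show that $P(\pi)\leq p$, with equality if and
only if $D(\pi)=r$.

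Let $D_n=\sum_{i\leq n}\lambda^i\rew(s_i)$. Stopping at~$n$ yields the
discounted reward $D_n$ if the path moves to $\mathit{good}$, and at least
$D(\pi)+\lambda^{n+1}h$ if it moves to $\mathit{bad}$. The paths to
$\mathit{good}$ contribute
\[
\sum_{n:\,D_n\leq r}\bigl(\half(1-\lambda)\lambda^n+\kappa\lambda^n\rew(s_n)\bigr)
\]
to $P(\pi)$. If $D(\pi)\leq r$, this sum equals $\half+\kappa D(\pi)$. If
$D(\pi)>r$, it ranges over a finite initial segment of~$\bbN$ and is less
than $\half+\kappa r$.

If $D(\pi)\geq r$, the paths to $\mathit{bad}$ contribute nothing, and we are
done. If $D(\pi)=r-\epsilon$ with $\epsilon>0$, they meet the bound only if
$\lambda^n\leq\epsilon/(\lambda h)=\kappa\epsilon/2$. This has probability at
most $\kappa\epsilon/2$, because the stopping index is at least~$n$ with
probability~$\lambda^n$. Hence
$P(\pi)\leq p-\kappa\epsilon+\kappa\epsilon/2<p$.
\qed
\end{proof}

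A \emph{countdown game} is played on a finite graph whose edges are labelled
with positive integers in binary. In position $(q,x)$, the first player picks
a label $d\leq x$ of an edge leaving~$q$. The second player picks such an
edge, say to~$q'$, and the game continues in $(q',x-d)$. The first player
wins if the counter~$x$ reaches~$0$. Deciding whether she can win from a
given position $(q_0,x_0)$ is EXPTIME-complete~\cite{JSL08}.

\begin{lemma}\label{lem:lower}
If $\lambda$ is a unit fraction, then the model-checking problem
for~$\lambda$ is EXPTIME-hard.
\end{lemma}

\begin{proof}
Given a countdown game, choose $n$ such that $x_0$ and all labels are less
than~$2^n$. Let $\theta=\lambda^{n+3}$ and $K=1/\theta-1$, which is an integer
with $K\geq2^{n+3}-1$. We construct an MDP that proceeds in rounds of $n+3$
steps. A round starts in a vertex~$q$, where the scheduler may quit by moving
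to an absorbing state with reward~$0$. Otherwise it picks a label~$d$ of an
edge leaving~$q$ and then, bit by bit, a number $e\in\{0,\ldots,2^n-1\}$.
Finally, an edge with label~$d$ leaving~$q$ is drawn uniformly, and the next
round starts in its target. We place nonnegative rewards on the states that
record $d$ and the individual bits of~$e$, such that the reward of the round,
discounted to its start, is $\theta(Ke+d)$. This MDP has polynomial size, and
a round changes the budget from~$x$ to
\[
x'=x/\theta-Ke-d=x-d+K(x-e).
\]
By Lemma~\ref{lem:exact}, it suffices to show that the first player wins if
and only if some scheduler achieves $D=x_0$ almost surely from~$q_0$.

Given a winning strategy, the scheduler picks labels according to it, always
chooses $e=x$, and quits when $x=0$. This yields $D=x_0$.

Conversely, suppose that $D=x_0$ almost surely. Since $D$ is continuous, this
holds on every path whose prefixes have positive probability. On such a path,
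by~\eqref{eq:budget}, the budget at the start of a round equals the
discounted reward of the remaining path. So it lies in $[0,2^{n+1}]$, and by
the formula for~$x'$ it is an integer. Therefore
$K|x-e|=|x'-x+d|<2^{n+2}<K$, which implies $e=x$ and $x'=x-d\geq0$. The
budget thus decreases in every round, so the scheduler eventually quits, and
it can do so only with budget~$0$. Its choices of labels form a winning
strategy.
\qed
\end{proof}

Combining Lemmas \ref{lem:upper} and~\ref{lem:lower} with
Theorem~\ref{thm:undec}, we obtain the dichotomy.

\begin{theorem}\label{thm:dichotomy}
Let $\lambda\in{]0,1[}$ be rational. The model-checking problem for quantile
queries with discount factor~$\lambda$ is EXPTIME-complete if $1/\lambda$ is
an integer, and undecidable otherwise.
\end{theorem}

\section{Conclusions}
\label{sec:concl}

Under discounting, both quantiles and the optimal probabilities behind them
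can be approximated to any precision. Unless the discount factor is a unit
fraction, neither can be computed exactly, even in MDPs with a single
decision.

Three questions remain open. The first is whether formulas
$\ExP_{\geq p}(D\leq r)$ are decidable when $\lambda$ is not a unit fraction.
An algorithm could not be primitive recursive by Theorem~\ref{thm:ack}, and
by Lemma~\ref{lem:exact} it would solve the target discounted-sum
problem~\cite{BHO15} for~$\lambda$. The second is whether the model-checking
problem is decidable for Markov chains, that is, whether the one decision in
our reduction is needed. The third is the complexity of approximating the
optimal probability, since we have made no attempt to keep the MDPs~$\calM_j$
small.

\end{document}
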